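\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\V{\mathcal V}
\def\M{\mathcal M}
\def\Sq{\mathcal S}

\begin{document}
\title{Improved Estimates for the Square Variation of Rearranged Fourier Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the first $N$ elements of the trigonometric system can be rearranged so that the square variation operator has $L^2$ norm $O(\ln\ln N)$, uniformly in the coefficients. The best published bound was $O_\epsilon(\ln^{9/22+\epsilon}N)$. Our estimate is sharp for rearrangements made of few increasing runs. We also show that every rearrangement has norm $\gg\sqrt{\ln\ln N\,\ln\ln\ln N}$, so the order $\sqrt{\ln\ln N}$ of the Rademacher system cannot be reached. When the rearrangement may depend on the coefficients, we obtain the sharp order $\sqrt{\ln\ln N}$ for every orthonormal system, removing a hypothesis from a theorem of A.~Lewko and M.~Lewko.
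\end{abstract}

\section{Introduction}

Write $\T=\mathbb R/\Z$, $e_n(x)=e^{2\pi inx}$ and $[N]=\{1,\dots,N\}$. For an ordered orthonormal system (ONS) $\{\phi_n\}$ and $f=\sum a_n\phi_n$, the maximal function and the square variation are
\[
\M f(x)=\sup_m\Big|\sum_{n\le m}a_n\phi_n(x)\Big|,\qquad
\V f(x)=\sup_{\mathcal P}\Big(\sum_{I\in\mathcal P}\Big|\sum_{n\in I}a_n\phi_n(x)\Big|^2\Big)^{1/2},
\]
where $\mathcal P$ ranges over finite families of disjoint intervals of indices. Clearly $\M f\le\V f$. For the trigonometric system, the Carleson--Hunt theorem \cite{Hunt} says that $\M$ is bounded on $L^p$ for $1<p<\infty$. The $r$-variation is bounded on $L^2$ for $r>2$, but $\V$ is not \cite{OSTTW}. The basic estimates for $\V$ are the following.

\begin{theorem}[Lewko and Lewko \cite{LL1}, Theorems 3 and 9 and Section 3]\label{known}\

\noindent(a) For every ONS, $\|\V f\|_2^2\ll\sum|a_n|^2\ln^2(n+1)$.

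\noindent(b) For $m$ exponentials listed in increasing order, $\|\V f\|_2\ll\sqrt{\ln(m+1)}\,\|f\|_2$.

\noindent(c) For the first $N$ Rademacher functions, $N$ large, $\|\V f\|_2\ll\sqrt{\ln\ln N}\,\|f\|_2$.
\end{theorem}

Given an ordering $\pi$ of $[N]$, let $V(\pi)$ be the least constant such that $\|\V f\|_2\le V(\pi)\|f\|_2$ for all $f$ in the span of the system $e_{\pi(1)},\dots,e_{\pi(N)}$. The natural ordering has $V(\pi)\asymp\sqrt{\ln N}$. It was asked in \cite{LL1} whether some ordering does better, and $\ln\ln N$ and $\sqrt{\ln\ln N}$ were both raised there as possible rates.

Several results point in this direction. Bourgain \cite{Bour} showed that a uniformly bounded ONS has an ordering with $\|\M f\|_2\ll\ln\ln N\,\|f\|_2$. This was extended to the $r$-variation, $r>2$, in \cite{LL1}. For $r=2$, the bound $O_\epsilon(\ln^{9/22+\epsilon}N)$ was proved in \cite{LL2}. M.~Lewko \cite{L26} recently showed that Bourgain's bound is optimal, and asked whether the estimate of \cite{LL2} can be lowered to $O(\ln\ln N)$. Our main result does this for the trigonometric system.

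\begin{theorem}\label{upper}
Let $N$ be large. Color the elements of $[N]$ independently and uniformly with $\lceil\ln^{100}N\rceil$ colors. List the color classes one after another, each in increasing order. With probability at least $1-N^{-1/2}$, the resulting ordering satisfies
\[V(\pi)\ll\ln\ln N.\]
\end{theorem}

The ordering is only partly random. The coloring destroys large arithmetic structures, while the order inside a class keeps the Carleson--Hunt theorem available. There is also an infinite version, in which the weight $\ln n$ required by the natural order is reduced to $(\ln\ln n)^2$.

\begin{corollary}\label{infinite}
There is a rearrangement of $\{e_n\}_{n\ge1}$ for which every $f=\sum a_ne_n$ satisfies
\[\|\V f\|_2^2\ll\sum_{n\ge1}|a_n|^2\big(\ln\ln(n+15)\big)^2.\]
\end{corollary}

Theorem \ref{upper} is best possible for orderings of its type.

\begin{theorem}\label{runs}
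Let $N$ be large. If $\pi$ has an increasing subsequence of length at least $N\exp(-\ln^{1/4}N)$, then $V(\pi)\gg\ln\ln N$.
\end{theorem}

For arbitrary orderings, the known lower bound is $\sqrt{\ln\ln N}$ \cite[Theorem 6]{LL1}. We show that this is not the true order.

\begin{theorem}\label{lower}
For large $N$, every ordering satisfies $V(\pi)\gg\sqrt{\ln\ln N\,\ln\ln\ln N}$.
\end{theorem}

The situation changes if the ordering may depend on $f$, as in Garsia's theorem \cite{Garsia} for $\M$. Theorem 7 of \cite{LL1} gives the bound $\sqrt{\ln\ln N}$ in that setting, provided that $|\phi_n|\equiv1$ and that the permutation is drawn from a special family. Its authors asked whether these restrictions can be lifted. Both can.

\begin{theorem}\label{general}
Let $\{\phi_n\}_{n=1}^N$ be any ONS, with $N$ large, and let $f=\sum a_n\phi_n$. If the terms are put in uniformly random order, then $\E\|\V f\|_2^2\ll\ln\ln N\,\|f\|_2^2$.
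\end{theorem}

This is sharp by Qian's theorem \cite{Qian}, which gives
\begin{equation}\label{qian}
\|\V(r_1+\dots+r_t)\|_2^2\gg t\ln\ln t
\end{equation}
for the Rademacher functions. Theorems \ref{lower} and \ref{general} show that, for the trigonometric system, fixing the ordering in advance costs an unbounded factor.

Theorem \ref{upper} rests on a pointwise estimate for polynomials whose spectrum lies in a color class (Proposition \ref{decouple}). Off a small set, such a polynomial is controlled by a square function over clusters of at most $\ln N$ frequencies. The preliminary estimates belong to the selection theory of Bourgain \cite{BourL} and Talagrand \cite{Tal}. We prove them by a greedy procedure and by counting short descriptions, an idea familiar from the method of Kleitman and Winston \cite{KW}. For greedy and compression proofs of selection theorems, see Burstein, Iosevich and Krause \cite{BIK1,BIK2}. Decomposing by coefficient mass follows \cite{LL1}. The lower bounds combine \eqref{qian} with Szemer\'edi's cube argument, which is also applied to rearrangements in \cite{L26}. Theorem \ref{lower} further uses the work of Kelley and Meka \cite{KM}.

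Our upper and lower bounds for the best ordering do not meet, and we leave the following open.

\begin{question}
Is $\min_\pi V(\pi)\asymp\ln\ln N$?
\end{question}

\section{Notation and General Remarks}

Implied constants are absolute, and $c,C$ may change between occurrences. We assume that $N$ is large and put
\[L=\ln N,\qquad \ell=\ln L.\]
For a trigonometric polynomial $g$, we write $\|g\|_A=\sum|\hat g(n)|$, and $g_B$ is the sum of its terms with frequency in $B$. The \emph{mass} of $g$ is $\|g\|_2^2$. Its $j$-th \emph{block} is the set of $n$ with $2^{-j-1}<|\hat g(n)|\le2^{-j}$.

A \emph{grid polynomial} has spectrum in $[N]$, norm $\|g\|_2\le1$, and coefficients in $N^{-3}\Z[i]$. Only its blocks with $0\le j\le5L$ can be nonempty, and the $j$-th has at most $4^{j+1}$ elements. We always round real and imaginary parts toward zero. Rounding to the grid increases no modulus and makes an error of at most $2N^{-2}$ in $\|\cdot\|_A$.

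The following parameters are fixed in Sections 3--5:
\[
\delta=1/\lceil L^{100}\rceil,\quad k=2\lceil5\ell\rceil,\quad q=\lceil L^{45}\rceil,\quad H=L^{50},\quad \Xi=L^{60k}.
\]
We let $\rho$ be the largest power of $2$ not exceeding $\Xi^{-10}$, and set $\tau_0=\rho^{100}$, $\alpha_0=\rho^{12}$. Note that $\ln(1/\rho)\asymp\ell^2$.

A \emph{list} is a finite sequence of integers of modulus at most $N^{10}$. In the proofs of Lemmas \ref{crude}, \ref{edges} and \ref{wick} we give three rules, depending only on $N$, that turn a list into a set of integers. We replace each such set $U$ by $\{|n|:n\in U\}\cap[N]$. The result is called an \emph{$s$-container} if the list has length at most $s$. There are at most $e^{11sL}$ of these. A set $A\subseteq[N]$ is \emph{$(D,\tau)$-thin} if
\[|A\cap U|\le D(s+\tau|U|)\quad\text{for all $s\ge1$ and all $s$-containers $U$.}\]
Let $\mathcal W_j$ be the family of unions $W=\bigcup U_i$ of $s_i$-containers $U_i$ with
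\[L^5\textstyle\sum s_i+\tau_0|W|\le4^{j+1}.\]
Then $|\mathcal W_j|\le\exp(O(L^{-4}4^j))$, and $\mathcal W_j=\{\emptyset\}$ if $4^{j+1}<L^5$.

For $g$ with spectrum in $[N]$, define
\[R_g(\gamma)=\sum_{n,n'\in\Z,\ n+n'=\gamma}|\hat g(|n|)|\,|\hat g(|n'|)|.\]
A partition $\mathcal Z$ of the spectrum is \emph{admissible} if two conditions hold. First, every class has at most $L$ elements. Second, for every $\gamma$, the pairs with $|n|,|n'|$ in different classes contribute at most $L^{-21}$ to $R_g(\gamma)$. The associated square function is $\Sq g=(\sum_{Z\in\mathcal Z}|g_Z|^2)^{1/2}$.

\section{Random Sets of Frequencies}

For $p\ge2$ and $\epsilon>0$, define on $L^2(\T)$
\[\Phi(g)=\inf_{g=g'+g''}\big(\|g'\|_p^2+\epsilon^{-2}\|g''\|_2^2\big).\]
This is the square of a norm, and $\Phi(g)\le\epsilon^{-2}\|g\|_2^2$. For each $y$, fix a subgradient $h_y\in L^2$ of $\Phi$ at $y$. Then $\|h_y\|_2\le2\epsilon^{-1}\Phi(y)^{1/2}$. Put
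\[U(y,j)=\{n\in[N]:|\hat h_y(n)|>2^{-j-2}\}.\]
By Bessel's inequality, $|U(y,j)|\ll p\epsilon^{-2}4^j$ whenever $\Phi(y)\le2p$. Also $U(0,j)=\emptyset$.

\begin{lemma}\label{greedy}
Let $g=\sum_j\sum_{n\in B_j}a_ne_n$, where the $B_j\subseteq[N]$ are disjoint and $2^{-j-2}\le|a_n|\le2^{-j}$ on $B_j$. There is a subsum $y$ of $g$ with the following property. If $y^{(j)}$ is the part of $y$ in $\bigcup_{i\le j}B_i$, then $\Phi(y^{(j)})\le2p\|y^{(j)}\|_2^2$, and every $n\in B_j$ not used in $y$ lies in $U(y^{(j)},j)$.
\end{lemma}

\begin{proof}
We use the inequality $\|a+z\|_p^2+\|a-z\|_p^2\le2\|a\|_p^2+2(p-1)\|z\|_p^2$; see \cite{BCL}. It gives $\Phi(y+z)+\Phi(y-z)\le2\Phi(y)+2(p-1)\|z\|_p^2$, and hence
\[\Phi(y+z)\le\Phi(y)+\operatorname{Re}\langle h_y,z\rangle+2(p-1)\|z\|_p^2.\]
Start from $y=0$ and treat $j=0,1,\dots$ in turn. As long as some unused $n\in B_j$ has $|\hat h_y(n)|\le|a_n|$, add $a_ne_n$ to $y$. Each addition increases $\Phi$ by at most $2p|a_n|^2$.
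\end{proof}

If $s_j$ denotes the number of terms of $y^{(j)}$, then summing geometric series gives
\begin{equation}\label{geom}
\sum_j4^{-j}s_j\ll\|y\|_2^2.
\end{equation}

\begin{lemma}\label{crude}
Let $A$ be $(D,\tau)$-thin, where $1\le D\le L^7$ and $\tau\in\{\delta,\tau_0\}$. If $g$ has spectrum in $A$ and $\|g\|_2\le1$, then $\|(|g|-C\sqrt{DL})_+\|_2\le\tau^{1/3}$.
\end{lemma}

\begin{proof}
Take $p=L$ and $\epsilon=\tau^{1/3}L^{-5}$. Our first rule produces $U(y,j)$ from a list recording a grid polynomial $y$, the number $j$, and the choice of $\tau$.

Let $\beta$ be the maximum of $\Phi(g)^{1/2}$ over the $g$ in the statement. Round a maximizer to a grid polynomial $\tilde g$, and apply Lemma \ref{greedy} to its blocks. By thinness, the $j$-th block has $O(D(s_j+\tau p\epsilon^{-2}4^j))$ unused elements. So \eqref{geom} gives
\[\|\tilde g-y\|_2^2\ll D\|y\|_2^2+DL^2\tau\epsilon^{-2}=D\|y\|_2^2+o(1).\]
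Thus $\mu=\|y\|_2^2\gg1/D$. Since $\beta\le\sqrt{2p\mu}+\beta\sqrt{1-\mu}+2N^{-2}$, we get $\beta\le\beta'=C\sqrt{DL}$.

Every $g$ therefore splits as $g'+g''$ with $\|g'\|_p\le2\beta'$ and $\|g''\|_2\le2\epsilon\beta'\le\tau^{1/3}/2$. Finally, $\|(|g'|-2e\beta')_+\|_2\ll\beta'e^{-p/2}=o(\tau^{1/3})$.
\end{proof}

\begin{lemma}\label{edges}
Let $A$ be $(L^7,\tau)$-thin, and let $\Gamma\subseteq[-2N,2N]$ have $1\le|\Gamma|\le1/\tau$. Let $u,v\ge0$ be sequences supported on $A\cup(-A)$, with $\ell^2$ norms at most $2$ and entries at most $1/|\Gamma|$. Then
\[\sum_{n+n'\in\Gamma}u(n)v(n')\le L^{11}.\]
Consequently, if $g$ has spectrum in $A$, $\|g\|_2\le1$, $0<\theta\le1$ and $2L^{11}/\theta\le\min(1/\tau,1/\|\hat g\|_\infty)$, then $R_g(\gamma)>\theta$ for at most $L^{11}/\theta$ values of $\gamma$.
\end{lemma}

\begin{proof}
Our second rule produces the set $\Gamma-F$ from a list of the elements of $\Gamma$ and $F$.

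Let $B,B'\subseteq A\cup(-A)$. Let $B_t$ consist of those $n\in B$ with $n+n'\in\Gamma$ for at least $t$ elements $n'\in B'$. If $F$ consists of $\lceil|B'|/t\rceil$ random elements of $B'$, then $\Gamma-F$ covers at least half of $B_t$ on average. Thinness gives $|B_t|\ll L^7(|B'|/t+|\Gamma|)$. Summing over $t\le|\Gamma|$ and using symmetry, the number of pairs in $B\times B'$ with sum in $\Gamma$ is
\[\ll L^8\min(|B|,|B'|)+L^7|\Gamma|^2.\]
Each pair of dyadic level sets of $u$ and $v$ therefore contributes $O(L^8)$. There are $O(L^2)$ pairs with heights above $N^{-2}$, and the smaller entries contribute $O(1)$.

If the last assertion failed, we could apply the first to $\lfloor L^{11}/\theta\rfloor+1$ of the values $\gamma$ and reach a contradiction.
\end{proof}

Let $\mathcal G_i$ be the family of graphs on $[N]$ obtained as follows. Choose at most $2^iL^7$ pairs $(I,\Gamma)$, where $I\subseteq[N]$ is an interval and $\Gamma\subseteq[-2N,2N]$ has at most $L^{32}$ elements. Each integer may lie in at most $L^8$ of the intervals. Join $n\ne n'$ if, for some pair, $n,n'\in I$ and one of $\pm n\pm n'$ is in $\Gamma$.

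\begin{lemma}\label{random}
Include each element of $[N]$ in $S$ independently with probability $\delta$. With probability $1-O(1/N)$, the following hold.

\noindent{\rm(R1)} $S$ is $(20L,\delta)$-thin.

\noindent{\rm(R2)} Take $p=12\ell$ and $\epsilon=L^{-7}$. Let $j\le5L$ with $4^{j+1}\ge L^5$, and let $W_i\in\mathcal W_i$ for $i\le j$. Let $y=\sum_{i\le j}y_i$, where $y_i$ has spectrum in $W_i$ and its coefficients are Gaussian integer multiples of $2^{-i}L^{-7}$ of modulus at most $2^{-i}$. If the $y_i$ have $s$ terms in all and $\Phi(y)\le2p$, then
\[|S\cap U(y,j)|\ll\ell s+L^{-4}4^j.\]

\noindent{\rm(R3)} For $i\le5L$ and $G\in\mathcal G_i$, the components of the induced graph $G[S]$ with more than $L$ vertices contain $O(2^iL^{40})$ vertices in all.
\end{lemma}

We call such a set $S$ \emph{good}.

\begin{proof}
For fixed $U$ we have $\E e^{\lambda|S\cap U|}\le\exp(\delta e^\lambda|U|)$. With $\lambda=1$, a given $s$-container violates (R1) with probability at most $e^{-20sL}$. A union bound proves (R1).

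For (R2), take $\lambda=\ell$. Then $\E e^{\ell|S\cap U(y,j)|}\le\exp(L^{-4}4^j)$. For fixed $W_i$, the sum of $\tau_0^{2s}$ over all choices of the $y_i$ is at most
\[\prod_{i\le j}(1+\tau_0^2L^{15})^{|W_i|}\le\exp(L^{-4}4^j).\]
Hence the sum of $\tau_0^{2s}e^{\ell|S\cap U(y,j)|}$ over all $W_i$ and $y_i$ has expectation $\exp(O(L^{-4}4^j))$. By Markov's inequality, with probability $1-N^{-2}$ no term exceeds $N^2$ times this. Take logarithms, using $\ln(1/\tau_0)\ll\ell^2$ and $L\ll L^{-4}4^j$.

For (R3), a graph in $\mathcal G_i$ has degrees at most $\Delta=4L^{40}$, so it has at most $N(e\Delta)^s$ connected sets of size $s$. Let $X$ be the number of vertices in question. Summing over families of disjoint connected sets gives
\[\E e^X\le\exp\Big(N\sum_{s>L}(e^2\Delta\delta)^s\Big)\le e.\]
Since $|\mathcal G_i|\le\exp(O(2^iL^{40}))$, a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{compress}
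Let $S$ be good. Let $g$ be a grid polynomial with spectrum in $S$ whose $j$-th block lies in a member of $\mathcal W_j$, for every $j$. Then $|g|\le C\ell$ outside a set of measure $O(L^{-12})$.
\end{lemma}

\begin{proof}
Round the coefficients in the $j$-th block to Gaussian integer multiples of $2^{-j}L^{-7}$, keeping the original blocks. The $L^2$ error is $O(L^{-7})$. Apply Lemma \ref{greedy} with the parameters of (R2), remove the selected subsum, and repeat.

Let $\mu_r$ be the mass that remains after $r$ rounds. By (R2) and \eqref{geom},
\[\mu_{r+1}\ll\ell(\mu_r-\mu_{r+1})+L^{-3}.\]
So $\mu_r-\mu_{r+1}\gg\mu_r/\ell$ as long as $\mu_r\ge L^{-2}$. In that case
\[\sqrt{\mu_r-\mu_{r+1}}\ll\sqrt\ell\,(\sqrt{\mu_r}-\sqrt{\mu_{r+1}}).\]
Stop when the remaining mass is below $L^{-2}$. By the triangle inequality and telescoping, the sum $y$ of everything removed has $\Phi(y)^{1/2}\ll\sqrt{p\ell}\ll\ell$. Thus $y=y'+y''$ with $\|y'\|_{12\ell}\ll\ell$ and $\|y''\|_2\ll\ell L^{-7}$. By (R1) and Lemma \ref{crude}, the remainder is $O(1)$ up to an $L^2$ error of $\delta^{1/3}$. Now apply Chebyshev's inequality.
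\end{proof}

\section{Square Function Estimates}

The goal of this section is the following.

\begin{proposition}\label{decouple}
Let $S$ be good. Let $g$ have spectrum in $S$, with $\|g\|_2\le1$ and $\|\hat g\|_\infty\le\alpha_0$, and let $\mathcal Z$ be admissible. Then
\[\int_\T\big(|g|^2-C\ell^2-C\ell(\Sq g)^2\big)_+\ll L^{-8}.\]
\end{proposition}

We first treat sets that are much thinner than $S$.

\begin{proposition}\label{thin}
Let $g$ be a grid polynomial whose spectrum lies in an $(L^7,\tau_0)$-thin set. Suppose that $\|\hat g\|_\infty\le\alpha_0$ and that $\mathcal Z$ is admissible. Then $|g|\ll\sqrt\ell\,(1+\Sq g)$ outside a set of measure $O(L^{-10})$.
\end{proposition}

\subsection{Wick products}

Let $g$ be as in Proposition \ref{thin}. It suffices to bound $F=(g+\bar g)/4$, since the same argument applies to $ig$. Let $\Gamma=\{\gamma:R_g(\gamma)>\rho^7\}$, let $P$ be the Fourier projection onto $\Gamma$, and put
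\[Q=P(F^2),\qquad w=(1+|Q|)^{-k/2}.\]
The set $\Gamma$ is symmetric, so $Q$ is real. Lemma \ref{edges} gives $|\Gamma|\le\rho^{-8}$ and $\|Q\|_A\le L^{11}$.

We will show that $F$ behaves like a Gaussian of variance $Q$. To this end we use the multilinear Wick product
\[[v_1,\dots,v_r]=\sum_{\mathfrak m}(-1)^{|\mathfrak m|}\prod_{\{i,j\}\in\mathfrak m}P(v_iv_j)\prod_{i\text{ unmatched}}v_i,\]
where $\mathfrak m$ runs over the partial matchings of $[r]$.

A \emph{piece of type $(\lambda,m)$} is a polynomial $u$ equal to $\lambda$ times a subsum of $F$, with at most $m$ terms, each of modulus at most $m^{-1/2}$. Here $\lambda\in[1,\rho^{-2}]$ is a power of $2$ and $m$ is a power of $4$. Since $\|\hat u\|_\infty\le\rho^{10}$, we may always take $\rho^{-20}\le m\le N^7$. For $r\le k$ pieces, let
\[E(u_1,\dots,u_r)=\{x:\max_i|u_i(x)|\le H\}.\]
By Lemma \ref{crude}, applied to the positive and negative frequencies, the complement of this set has measure at most $\rho^{66}$.

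Suppose that $|\hat v_i|\le q|\hat u_i|$ for pieces $u_1,\dots,u_r$, and that $|v_i|\le2H$ on a set $X$ for all $i$. Lemma \ref{edges} gives $\|P(v_iv_j)\|_A\le q^2L^{11}$. As there are at most $k^k$ matchings,
\begin{equation}\label{sup}
|[v_1,\dots,v_r]|\le L^{52k}\quad\text{on }X.
\end{equation}
We also have
\[[v_1,\dots,v_r,e_n]=e_n[v_1,\dots,v_r]-\sum_i\sum_{\gamma'\in\Gamma}\hat v_i(\gamma'-n)\,e_{\gamma'}\,[(v_j)_{j\ne i}].\]
Bessel's inequality and the bound $\|v_i\|_2\le q$ then give, for every $\gamma$,
\begin{equation}\label{bessel}
\Big(\sum_n\Big|\int_Xwe_\gamma[v_1,\dots,v_r,e_n]\Big|^2\Big)^{1/2}\le\Xi\rho^{-8}|X|^{1/2}.
\end{equation}

For even $r$ with $2\le r\le k$, and pieces $u_i$ of types $(\lambda_i,m_i)$, set
\[I(u_1,\dots,u_r)=\max_{|\gamma|\le(k-r)N}\Big|\int_{E(u_1,\dots,u_r)}we_\gamma[u_1,\dots,u_r]\Big|,\qquad \Lambda=(\lambda_1\cdots\lambda_r)^{1/2}.\]
Let $\beta_r$ be the maximum of $I/\Lambda$ over all choices, and let $\beta_0=0$.

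\begin{lemma}\label{wick}
We have $\beta_r\le\max\big(\Xi\rho,\,L^{70}(\beta_{r-2}+\rho)\big)$. Hence $\beta_k\le\Xi^2\rho$.
\end{lemma}

\begin{proof}
Fix maximizing pieces and a maximizing $\gamma$, and write $E=E(u_1,\dots,u_r)$. If some $\lambda_i=\rho^{-2}$, then \eqref{sup} gives $\beta_r\le\Xi\rho$. Assume otherwise. By symmetry, assume that $m=m_r$ is the largest of the $m_i$. Put
\[Y_n(v)=\int_Ewe_\gamma[v_1,\dots,v_{r-1},e_n],\qquad\text{so that}\qquad I=\Big|\sum_n\hat u_r(n)Y_n(u)\Big|.\]
We show that $Y_n(u)$ is small for most $n$ in the spectrum of $u_r$. If it were not, a small sample of $u_1,\dots,u_{r-1}$ would describe a container holding too many of these $n$.

\medskip\noindent\emph{Step 1: sampling.} For $i<r$, let $v_i=u_i$ if $m_i\le m/q$. Otherwise, keep each term of $u_i$ independently with probability $1/q$, and let $v_i$ be $q$ times the sum of the kept terms. In the second case $q\|\hat u_i\|_\infty\le q^{3/2}m^{-1/2}$.

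Let $\mathcal E$ be the event that, for all $i<r$:
\begin{enumerate}
\item[(a)] $v_i$ has at most $2m/q$ terms;
\item[(b)] $\|v_i-u_i\|_\infty\le H$;
\item[(c)] for all $|\gamma'|\le kN$, the integral $\int_Ewe_{\gamma'}[v_1,\dots,v_{i-1},u_{i+1},\dots,u_{r-1}]$ changes by at most $\rho$ when every $v_j$ is replaced by $u_j$.
\end{enumerate}
Then $\P(\mathcal E)\ge1-N^{-2}$. Indeed, (a) follows from Chernoff's bound, since $m/q\ge L^2$. For (b), apply Hoeffding's inequality at $20N$ equally spaced points and then Bernstein's inequality for the derivative. For (c), replace one $u_j$ by $v_j$ at a time, in increasing order of $j$. Given earlier samples satisfying (b), the change is a sum of independent mean zero terms. By \eqref{bessel} and Hoeffding's inequality, it is at most $L\cdot q\rho^{10}\cdot\Xi\rho^{-8}\le\rho/k$, except with probability $O(e^{-cL^2})$.

\medskip\noindent\emph{Step 2: the effect of one term.} Fix $n$ in the spectrum of $u_r$, and pass from $Y_n(u)$ to $Y_n(v)$ one argument at a time. At the $i$-th step, the coefficient of $\hat v_i(n')$ is
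\[T_{n,n'}=\int_Ewe_\gamma[v_1,\dots,v_{i-1},e_{n'},u_{i+1},\dots,u_{r-1},e_n].\]
If a matching pairs $e_n$ or $e_{n'}$ with one of the other arguments, its term has a factor bounded by $|\Gamma|q\rho^{10}\le q\rho^2$. In the remaining matchings, $e_n$ and $e_{n'}$ together give the factor $e_{n+n'}-Pe_{n+n'}$. So on $\mathcal E$, by (c),
\[T_{n,n'}=1_{n+n'\notin\Gamma}\int_Ewe_{\gamma+n+n'}[(u_j)_{j\ne i,r}]+O(\rho).\]
If $r\ge4$, we may enlarge $E$ to $E((u_j)_{j\ne i,r})$ with error $O(\rho)$, by \eqref{sup}. This gives $|T_{n,n'}|\le\beta_{r-2}\Lambda+O(\rho)$. In this case put $b_n=0$.

If $r=2$, then $|T_{n,n'}|\le1$. Moreover, $|T_{n,n'}|\ll\rho$ unless $n+n'\notin\Gamma$ and $|\hat w(-\gamma-n-n')|>\rho$. Let $b_n$ be the sum of $q|\hat u_1(n')|$ over these exceptional $n'$. At most $\rho^{-2}$ Fourier coefficients of $w$ exceed $\rho$, so the definition of $\Gamma$ gives
\[\sum_n|\hat u_2(n)|b_n\le q\rho^{-2}\lambda_1\lambda_2\rho^7\le q\rho.\]
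In either case, on $\mathcal E$, each step adds to $Y_n$ a sum of terms bounded by
\[M_n=q^{3/2}m^{-1/2}(\beta_{r-2}\Lambda+C\rho)+b_n.\]
Conditionally on the earlier samples, these terms are independent with mean zero. Whether the bound holds at a given step depends only on the earlier samples.

\medskip\noindent\emph{Step 3: large values survive.} A sum $X$ of independent real mean zero variables bounded by $M$ satisfies $\P(X\ge-M)\ge1/28$. If its variance $\sigma^2$ is at most $M^2/4$, this is Chebyshev's inequality. Otherwise $\E X^4\le7\sigma^4$, so $\E X_+\ge\sigma/\sqrt{28}$, and the Cauchy--Schwarz inequality applies.

Use this at each step, for the component of the increment in the direction of the current value. With probability at least $28^{-k}-N^{-2}\ge L^{-34}$, the event $\mathcal E$ occurs and
\begin{equation}\label{survive}
|Y_n(v)|\ge|Y_n(u)|-kM_n.
\end{equation}

\medskip\noindent\emph{Step 4: thinness.} Let $B$ be the set of $n$ in the spectrum of $u_r$ with
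\[|Y_n(u)|>kM_n+2\rho m^{-1/2}.\]
Suppose that $|B|>m/4$. By \eqref{survive}, some sample in $\mathcal E$ has $|Y_n(v)|>2\rho m^{-1/2}$ for at least $L^{-34}m/4$ elements of $B$.

Define $Y_n'(v)$ like $Y_n(v)$, but with $E$ replaced by the larger set $\{\max_{i<r}|v_i|\le2H\}$. Our third rule produces
\[U=\{n:|Y_n'(v)|>\rho m^{-1/2}\}\]
from a list recording $\Gamma,Q,\gamma,m$ and $v_1,\dots,v_{r-1}$. All the coefficients involved are Gaussian integer multiples of $(16N^6)^{-1}$, and the list has length $O(km/q+|\Gamma|)$.

By \eqref{bessel}, $|U|\le m\Xi^2\rho^{-18}$. Also by \eqref{bessel}, $|Y_n'(v)-Y_n(v)|>\rho m^{-1/2}$ for at most $m\Xi^2\rho^{48}$ values of $n$. Hence $|B\cap U|\gg L^{-34}m$. On the other hand, thinness gives
\[|B\cap U|\ll L^7\big(km/q+\rho^{-8}+\tau_0m\Xi^2\rho^{-18}\big)\ll L^{-37}m.\]
This is a contradiction, so $|B|\le m/4$.

\medskip\noindent\emph{Step 5: conclusion.} The frequencies outside $B$ contribute $O(kq^{3/2}(\beta_{r-2}\Lambda+\rho))$ to $I$. The polynomial $2(u_r)_B$ is a piece with parameter $2\lambda_r$, since it has at most $m/4$ terms of modulus at most $2m^{-1/2}$. By \eqref{bessel}, changing $E$ to $E(u_1,\dots,u_{r-1},2(u_r)_B)$ costs $O(\rho)$. So the frequencies in $B$ contribute at most $\beta_r\Lambda/\sqrt2+O(\rho)$. As $I=\beta_r\Lambda$ and $\Lambda\ge1$, we obtain $\beta_r\ll kq^{3/2}(\beta_{r-2}+\rho)$, which proves the lemma.
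\end{proof}

\subsection{Proof of Proposition \ref{thin}}

Since $\|F\|_2\le1/2$, the restrictions $F_j$ of $F$ to its $O(L)$ blocks are pieces with $\lambda=1$. Let $E_0$ be the set where all $|F_j|\le H$. Its complement has measure $O(L\rho^{66})$. Multilinearity, Lemma \ref{wick} and \eqref{sup} give
\[\Big|\int_{E_0}w\,[F,\dots,F]\Big|\le(CL)^k(\Xi^2\rho+\rho)\le1,\]
where there are $k$ copies of $F$. The Wick power is a Hermite polynomial:
\[[F,\dots,F]=\prod_{i=1}^{k/2}(F^2-z_i^2Q),\]
where the $z_i$ are the positive zeros of the probabilists' Hermite polynomial of degree $k$. These satisfy $z_i^2\le4k$.

The integrand is therefore at least $-(8k)^{k/2}$ everywhere. It is at least $(96k)^{k/2}$ where $F^2\ge100k(1+|Q|)$. The part of $E_0$ where the latter occurs thus has measure at most $2\cdot12^{-k/2}\ll L^{-10}$.

It remains to compare $Q$ with $Q'=\sum_Z\big((g_Z+\overline{g_Z})/4\big)^2\le(\Sq g)^2$. Every Fourier coefficient of $Q-Q'$ is $O(L^{-21})$. This follows from admissibility on $\Gamma$, and from the definition of $\Gamma$ elsewhere. Also $\|Q-Q'\|_A\le L^{11}+L$. Hence $\|Q-Q'\|_2^2\ll L^{-10}$, and $|Q|\le1+(\Sq g)^2$ outside a set of measure $O(L^{-10})$. \qed

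\subsection{Proof of Proposition \ref{decouple}}

We may round $g$ to the grid. Treat each block as follows. While some $s$-container $U$ holds more than $L^5s+\tau_0|U|$ of its remaining elements, remove those elements. The elements removed from the $j$-th block lie in a member of $\mathcal W_j$. The elements left in all the blocks form an $(L^7,\tau_0)$-thin set. Write $g=g^0+g^1$, where $g^1$ consists of the removed terms.

The partition $\mathcal Z$ remains admissible for $g^0$. By Proposition \ref{thin} and Lemma \ref{compress},
\[|g|\ll\ell+\sqrt\ell\,\Sq g^0\le\ell+\sqrt\ell\,(\Sq g+\Sq g^1)\]
outside a set of measure $O(L^{-10})$.

To bound $\Sq g^1$, note that Lemma \ref{compress} also applies to $\sum_Z\pm g^1_Z$, for every choice of signs. The summands are at most $L\alpha_0$. At a point where $\Sq g^1\ge1$, apply the Berry--Esseen theorem to the real or the imaginary part. It shows that random signs give $|\sum\pm g_Z^1|\ge\sqrt{\ell/2}\,\Sq g^1$ with probability at least $1/L$. By Fubini's theorem, $\Sq g^1\ll\sqrt\ell$ outside a set of measure $O(L^{-11})$.

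Thus the integrand in the proposition vanishes outside a set of measure $O(L^{-10})$. By (R1) and Lemma \ref{crude}, the integral of $|g|^2$ over such a set is $O(L^2L^{-10}+\delta^{2/3})$. \qed

\section{The Upper Bound for the Trigonometric System}

Suppose that an ONS is divided into consecutive segments, and let $f_1,f_2,\dots$ be the corresponding parts of $f$. Every interval is a union of whole segments and at most two partial ones. Hence
\begin{equation}\label{longshort}
(\V f)^2\ll\sup_{\mathcal P}\sum_{I\in\mathcal P}\Big|\sum_{j\in I}f_j\Big|^2+\sum_j(\V f_j)^2.
\end{equation}
For the ordering of Theorem \ref{upper}, take the segments to be the $1/\delta$ color classes. By Theorem \ref{known}(a), the first term has integral $O(\ell^2\|f\|_2^2)$. By Lemma \ref{random}, all the classes are good with probability at least $1-N^{-1/2}$. So Theorem \ref{upper} reduces to the next statement.

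\begin{proposition}
If $S$ is good and $f=\sum_{n\in S}a_ne_n$ is taken in increasing order, then $\|\V f\|_2\ll\ell\|f\|_2$.
\end{proposition}

\begin{proof}
Assume that $\|f\|_2\le1$. Terms with $|a_n|<1/N$ contribute at most $1$ to $\V f$, so we discard them. For $0\le n\le N$, put $t_n=\sum_{n'\le n}|a_{n'}|^2$. For a real interval $J$, let $f_J$ denote the sum of the terms with $t_n\in J$.

Let $T=\lceil L^3\rceil$ and $\alpha=\alpha_0/T$. The \emph{levels} are the integers $0\le i\le5L$. Let $\mathcal J_i$ be the family of intervals $(x,y]\subseteq(0,2]$ with endpoints in $2^{-i}T^{-1}\Z$ and length at most $2^{1-i}$. Those of length $2^{-i}/T$ are the \emph{cells} of level $i$. We have
\begin{equation}\label{overlap}
|\mathcal J_i|\ll2^iL^6,\qquad\sum_i\sum_{J\in\mathcal J_i}1_J\ll L^7.
\end{equation}

\medskip\noindent\emph{Clusters.} Call a frequency $n$ of $f$ \emph{$i$-small} if $|a_n|^2\le\alpha^22^{-i}$. For $J\in\mathcal J_i$, the $i$-small terms of $f_J$ have mass at most $|J|+\alpha^22^{-i}\le2|J|$. Let $g_{i,J}$ be their sum divided by $\sqrt{2|J|}$. Its coefficients are at most $\alpha_0$. By Lemma \ref{edges}, the set
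\[\Gamma_{i,J}=\{\gamma:R_{g_{i,J}}(\gamma)>L^{-21}\}\]
has at most $L^{32}$ elements. The pairs $(\{n:t_n\in J\},\Gamma_{i',J})$, for $i'\le i$ and $J\in\mathcal J_{i'}$, define a graph $G_i\in\mathcal G_i$.

Let $i(n)$ be the largest level at which $n$ is small, if there is one. Delete the term $a_ne_n$ if $n$ lies in a component of $G_{i(n)}[S]$ with more than $L$ vertices. By (R3), the deleted mass is
\[\ll\sum_i\alpha^22^{-i}\cdot2^iL^{40}\ll L^{-2}.\]
This is harmless by Theorem \ref{known}(a). We keep the name $f$ for what remains, without changing $t_n$ or $\Gamma_{i,J}$.

Join two remaining frequencies $n,n'$ if, for some $i$ and $J\in\mathcal J_i$, both are $i$-small, $t_n,t_{n'}\in J$, and one of $\pm n\pm n'$ is in $\Gamma_{i,J}$. Call the components \emph{clusters}. In a cluster with more than one element, choose $n$ with $i(n)$ largest. Every edge of the cluster then belongs to $G_{i(n)}$. So each cluster $Z$ has at most $L$ elements.

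Let $\mu(Z)$ be the mass of $f_Z$. Call $Z$ \emph{$i$-light} if $\mu(Z)\le\alpha^22^{-i}$, and let $f^i$ be the sum of $f_Z$ over the $i$-light clusters. For $J\in\mathcal J_i$, the clusters induce an admissible partition for $f^i_J/\sqrt{2|J|}$. Indeed, pairs from different clusters contribute nothing at $\gamma\in\Gamma_{i,J}$, and at most $L^{-21}$ at any other $\gamma$. Proposition \ref{decouple} gives
\begin{equation}\label{net}
|f_J^i|^2\ll\ell^2|J|+\ell\sum_Z|(f_Z)_J|^2+E_{i,J},\qquad E_{i,J}\ge0,\quad\int E_{i,J}\ll L^{-8}|J|.
\end{equation}

\medskip\noindent\emph{Decomposing a partition.} An interval of indices $(a,b]$ corresponds to the real interval $I=(t_a,t_b]$. Thus, for fixed $x$, we must bound $\sum_I|f_I(x)|^2$ over disjoint intervals $I\subseteq(0,1]$ of this form, each of length at least $N^{-2}$. Give $I$ the level $i$ with $2^{-i}\le|I|<2^{1-i}$. Let $J(I)$ be the largest member of $\mathcal J_i$ inside $I$. Then
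\[f_I=f^i_{J(I)}+f^i_{I\setminus J(I)}+(f-f^i)_I.\]
For each of the three terms, we bound the sum of squares by a function that does not depend on the family of intervals.

For the first term, the intervals $J(I)$ are disjoint, so \eqref{net} gives the bound
\[C\Big(\ell^2+\ell\sum_Z(\V f_Z)^2+\sum_i\sum_{J\in\mathcal J_i}E_{i,J}\Big).\]
Theorem \ref{known}(b) gives $\|\V f_Z\|_2^2\ll\ell\mu(Z)$. With \eqref{overlap}, the integral is $O(\ell^2)$.

For the second term, $I\setminus J(I)$ consists of at most two intervals, each inside a cell of level $i$. A cell meets at most two of the intervals $I$ of its own level. For a cell $J$, put $\sigma^2=2|J|=2^{1-i}/T$. By Lemma \ref{crude}, $f^i_J=u_{i,J}+v_{i,J}$ with
\[\|u_{i,J}\|_\infty\ll L\sigma,\qquad\|u_{i,J}\|_2\le\sigma,\qquad\|v_{i,J}\|_2\le\delta^{1/3}\sigma.\]
Now $(\M u)^2\le2^{-i}+2^i(\M u)^4$, and the numbers $2^{-i}$ attached to the intervals $I$ sum to at most $1$. So the second terms contribute at most
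\[C\Big(1+\sum_i\sum_{\text{cells }J}\big(2^i(\M u_{i,J})^4+(\M v_{i,J})^2\big)\Big).\]
By the Carleson--Hunt theorem in $L^4$ and $L^2$, the integral is $\ll1+L(L^2/T+\delta^{2/3})\ll1$.

For the third term, $I$ lies in a window $W=(s2^{-i},(s+3)2^{-i}]$ with $s\in\Z$. A window contains at most three of the intervals $I$ of level $i$. Every term of $f_I$ has $|a_n|^2\le|I|<2^{1-i}$. Let $h_{i,W}$ be the sum of the terms of $(f-f^i)_W$ with $|a_n|^2<2^{1-i}$. Then the third terms contribute at most $C\sum_{i,W}(\M h_{i,W})^2$.

A frequency $n\in Z$ occurs in at most three of the $h_{i,W}$ at each level, and only when $\alpha^2/\mu(Z)<2^i<2/|a_n|^2$. By the Carleson--Hunt theorem and Jensen's inequality, the integral is
\[\ll\sum_Z\sum_{n\in Z}|a_n|^2\Big(\ln\frac1\alpha+\ln\frac{\mu(Z)}{|a_n|^2}\Big)\ll\ell^2+\sum_Z\mu(Z)\ln|Z|\ll\ell^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{infinite}]
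Keep the segments $(2^{j-1},2^j]$ in their natural order. Rearrange each large one by Theorem \ref{upper}, after translating its frequencies. In \eqref{longshort}, both terms have integral $\ll\sum_j\ln^2(j+2)\|f_j\|_2^2$. For the first, this is Theorem \ref{known}(a) applied to the normalized $f_j$.
\end{proof}

\section{Lower Bounds}

In this section we prove Theorems \ref{runs} and \ref{lower}. Fix an ordering of $[N]$. Two sets are \emph{separated} if all elements of one precede all elements of the other.

\subsection{Patterns}

A \emph{$(t,h)$-pattern} consists of integers $\eta_1,\dots,\eta_h$ and nonempty sets $D_b$, for $b\in[t]^h$, with the following property. The sets $D_b+\sum\epsilon_i\eta_i$, for $\epsilon\in\{0,1\}^h$, lie in $[N]$. Label them by the words $b_1\epsilon_1\cdots b_h\epsilon_h$. To each initial segment of a word, attach the union of the sets whose labels begin with it. We require that distinct initial segments of equal length have separated unions.

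A \emph{phase} is a random variable distributed uniformly on the unit circle.

\begin{lemma}\label{pattern}
Given a pattern with $t$ large, let $f_b$ be random polynomials with spectra in $D_b$. Let $\sigma_1,\dots,\sigma_h$ be independent phases, independent of the $f_b$, and put
\[f=\prod_{i=1}^h(1+\sigma_ie_{\eta_i})\sum_bf_b.\]
Fix $x$. Suppose that the $f_b(x)$ are independent, identically distributed and rotation invariant, with $\E|f_b(x)|^2=s^2$ and $\E|f_b(x)|^4\le4s^4$. Then
\[\E\big[\V f(x)^2\mid\sigma\big]\ge\kappa\,\Pi\,(2t)^hs^2,\qquad\kappa=c\ln\ln t,\]
where $\Pi$ depends only on $\sigma$ and $x$, and $\P(\Pi\ge\lambda)\ge1/(4\lambda)$ for $1<\lambda\le1.2^h/4$.
\end{lemma}

\begin{proof}
Let $\Pi_i=\prod_{j\ge i}\tfrac12|1+\sigma_je_{\eta_j}(x)|^2$ and $\Pi=\max_i\Pi_i$. Fix $i$ and an initial segment $b_1\epsilon_1\cdots b_{i-1}\epsilon_{i-1}$. Its $t$ extensions by one letter give consecutive parts of $f$. Given $\sigma$, their values $X_1,\dots,X_t$ at $x$ are independent and rotation invariant, with variance $2^{h-i+1}t^{h-i}\Pi_is^2$.

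The fourth moment bound passes to normalized independent sums, so $(\E|\operatorname{Re}X_j|)^2\gg\E|X_j|^2$. Write $\operatorname{Re}X_j$ as a random sign times its modulus. The squared variation is convex in the moduli. So Jensen's inequality and \eqref{qian} bound its expectation below by $ct\ln\ln t\,\E|X_1|^2$. Sum over the $(2t)^{i-1}$ initial segments, and choose the best $i$.

The sequence $1,\Pi_h,\dots,\Pi_1$ is a martingale that at most doubles at each step. Also $\E\Pi_1^{1/2}=(2\sqrt2/\pi)^h$. Stopping when it first reaches $\lambda$ gives
\[1\le2\lambda\P(\Pi\ge\lambda)+\lambda^{1/2}(2\sqrt2/\pi)^h.\]
The last term is at most $1/2$ in the stated range.
\end{proof}

\begin{proof}[Proof of Theorem \ref{runs}]
Let $S_0$ be the set of terms of the increasing subsequence. Put $h=\lfloor\ell/10\rfloor$, $t=\lfloor\exp(L^{1/4})\rfloor$ and $Q=\lfloor\exp(L^{1/2})\rfloor$.

Suppose that $S_{i-1}$ has density $\theta\ge\exp(-L^{1/3})$ in $[N]$. Cover $[N]$ by disjoint intervals of length $Q^{2i-1}$. By Cauchy--Schwarz, at least $\theta^2NQ^{2i-1}/2$ ordered pairs from $S_{i-1}$ lie in a common interval. At most half that number have difference at most $2Q^{2i-2}$ in modulus. So for some $\eta_i\in(2Q^{2i-2},Q^{2i-1})$, the set $S_i=S_{i-1}\cap(S_{i-1}-\eta_i)$ has density at least $\theta^2/8$. The densities stay above $\exp(-L^{1/3})$ for $i\le h$.

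Call a point of $S_h$ a $0$-tree. An $i$-tree is a union of $t$ $(i-1)$-trees, at mutual distances greater than $2Q^{2i-1}$, inside an interval $(aQ^{2i},(a+1)Q^{2i}]$ with $a\in\Z$. If such an interval contains no $i$-tree, then fewer than $4tQ$ of its $Q^2$ subintervals of length $Q^{2i-2}$ contain an $(i-1)$-tree. By induction, $S_h$ has density at most $4it/Q$ in that interval. Hence an $h$-tree exists.

An $(i-1)$-tree and its translates by subsums of $\eta_1,\dots,\eta_{i-1}$ together have diameter at most $2Q^{2i-2}<\eta_i$. When $\eta_i$ is included, the diameter is less than $2Q^{2i-1}$. So the points of the $h$-tree, with $\eta_h,\dots,\eta_1$, form a $(t,h)$-pattern inside $S_0$.

Give these points independent phases as coefficients. Lemma \ref{pattern} yields
\[\E\|\V f\|_2^2\gg h\ln\ln t\,\|f\|_2^2\gg\ell^2\|f\|_2^2,\]
where $\|f\|_2^2=(2t)^h$ is not random.
\end{proof}

\subsection{Splitting and doubling}

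For a general ordering we will nest many smaller patterns. This requires separating sets in several orders at once.

\begin{lemma}\label{split}
A set $A$ with $m$ linear orders and $|A|\ge(2t)^m$ has $t$ subsets, each of size at least $(2t)^{-m}|A|$, that are pairwise separated in every order.
\end{lemma}

\begin{proof}
Begin with $t$ copies of $A$, and treat the orders one at a time. Suppose the current sets have size $s$. Scan in the given order until some set has accumulated $\lfloor s/t\rfloor$ elements. Keep these elements for that set, and resume the scan from there for the other sets. Each set loses at most $\lfloor s/t\rfloor$ elements to each earlier scan, so the procedure succeeds.
\end{proof}

We now work in $G=\Z/M\Z$, where $M\in(4N,8N)$ is prime, and regard $[N]$ as a subset of $G$. A Bohr set of rank $d$ has the form $B=\{x:|1-\chi_j(x)|\le r,\ 1\le j\le d\}$, for characters $\chi_j$. Its dilate $B_\theta$ has $r$ replaced by $\theta r$. It is \emph{regular} if $\big||B_{1+\theta}|/|B|-1\big|\le100d|\theta|$ whenever $|\theta|\le1/(100d)$.

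We use two standard facts \cite[Appendix A]{BS}: some $B_\theta$ with $\theta\in[1/2,1]$ is regular, and $|B_\theta|\ge(\theta/4)^d|B|$ for $0<\theta\le1$. The next lemma combines the unbalancing and density increment propositions in Section 4 of Bloom and Sisask's account \cite{BS} of the Kelley--Meka method. We record only that their bounds are polynomial.

\begin{lemma}[\cite{KM,BS}]\label{KMlemma}
There is $c_0>0$ with the following property. Let $B$ be a regular Bohr set of rank $d$, let $A\subseteq B$ have relative density $\alpha$, and let $p\ge2$ be an integer. Let $B'=B_\theta$ and $B''=B'_{\theta'}$ be regular, with $\theta\le c_0\alpha/d$ and $\theta'\le c_0/d$. Let $\nu$ be the law of $a-a'+b-b'$, for independent uniform $a,a'\in B'$ and $b,b'\in B''$. Put $\varphi=1_A-\alpha1_B$. Then one of the following holds.

\noindent(i) The function $\eta\mapsto\sum_x\varphi(x+\eta)\varphi(x)$ has $L^p(\nu)$ norm at most $\alpha^2|B|/10$.

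\noindent(ii) $A$ has density at least $(1+c_0)\alpha$ on a translate of a regular Bohr set $B'''\subseteq B''$. This set has rank at most $d+(p\ln(4/\alpha))^C$ and size at least $\exp(-(dp\ln(4/\alpha))^C)|B''|$.
\end{lemma}

Say that $A\subseteq[N]$ is \emph{$u$-dense on $B$} if it lies in a translate of $B$ and $|A|\ge e^{-u}|B|$.

\begin{lemma}\label{double}
Let $B$ be a regular Bohr set of rank $d$ with $|B|\ge N^{1/2}$. Let $A_1,\dots,A_R$ be $u$-dense on $B$, each carrying $m$ linear orders. Suppose that $u,m,R\le X$, where $X$ is large and $dX\le L^{c_1}$ for a small absolute constant $c_1$.

Then there are an integer $\eta$, a regular Bohr set $B^*$ and sets $A_b'$ with the following properties. For every $b$, the sets $A_b'$ and $A_b'+\eta$ lie in $A_b$ and are separated in all $m$ orders. Each $A_b'$ is $(2u+O(m\ln(2mR)))$-dense on $B^*$. Finally, $B^*$ has rank at most $d+X^C$ and size at least $\exp(-(dX)^C)|B|$.
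\end{lemma}

\begin{proof}
Put $\zeta=e^{-10X}$ and $p=\lceil\log_2(8R)\rceil$. Apply Lemma \ref{KMlemma} to a translate of each $A_b$, with the same dilation factors, chosen in $[\zeta/2d,\zeta/d]$.

Suppose that (ii) holds for some $b$. Replace $B$ by $B'''$, and replace every $A_b$ by its intersection with the translate of $B'''$ on which it is densest. By regularity and averaging, no density falls by more than a factor $1+100\zeta$. The product of the densities therefore grows by a factor of at least $1+c_0/2$. Repeat with the new Bohr set and its rank.

The process stops after $O(X^2)$ steps, and all densities stay above $e^{-u}/2$. The accumulated changes in rank and size are as allowed in the statement. We keep the notation $B,B',B'',\nu$ for the final step, at which (i) holds for all $b$. We take $B^*=B''$.

Fix one of the sets $A$, of density $\alpha$, and let $r(\eta)=|A\cap(A-\eta)|$. On the support of $\nu$, regularity shows that the function in (i) equals $r(\eta)-\alpha^2|B|+O(\zeta|B|)$. Hence
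\begin{equation}\label{popular}
\nu\{r<\alpha^2|B|/2\}\le2^{-p}\le\frac1{8R},\qquad\E_\nu r\le2\alpha^2|B|.
\end{equation}

For $x\in G$, give each $a\in A$ the weight $\nu(a-x)\le1/|B'|\le\zeta$, and let $w(x)$ be the total weight. Put $\theta=1/(100mR)$. Cut each of the $m$ orders into at most $2/\theta$ intervals of weight at most $\theta w(x)+\zeta$.

Consider pairs $(x,\xi)$ with $\xi\in A\cap(x+B'')$ and $\xi+\eta\in A$. There are $r(\eta)|B''|$ of them. Call such a pair \emph{close} if $\xi$ and $\xi+\eta$ lie in a common interval of one of the partitions made for $x$. Translation by an element of $B''$ changes $\nu$ by $O(\zeta)$ in total variation. So a given $(x,\xi)$ is close with $\nu$-probability at most $m(\theta w(\xi)+O(\zeta))$.

Since $\sum_{\xi\in A}w(\xi)=\E_\nu r$, the expected number of close pairs is at most $3m\theta\alpha^2|B||B''|$. This number exceeds $\alpha^2|B||B''|/4$ with probability at most $1/(8R)$. Together with \eqref{popular}, this gives a single $\eta$ for which each of the $R$ sets has at least $\alpha^2|B||B''|/4$ pairs that are not close.

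For each set, at most $2|B|$ values of $x$ occur, so one of them accounts for at least $\alpha^2|B''|/8$ values of $\xi$. Sort these $\xi$ by the intervals containing $\xi$ and $\xi+\eta$ in all the orders. There are at most $(2/\theta)^{2m}$ classes, and we let $A'$ be the largest. As $M>4N$, the residue $\eta$ is represented by the same integer difference for all the sets.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Put $h=\lceil20\ln\ell\rceil$, $t=\lceil e^{\sqrt\ell}\rceil$ and $n_0=\lfloor c_2\ell/h\rfloor$, where $c_2$ is a small constant.

We carry out $n_0$ nested rounds. A round starts with a set $A$ that is dense on a Bohr set, and a set $Z$ of offsets with $A+Z\subseteq[N]$. Each $z\in Z$ orders $A$ according to the positions of the integers $\xi+z$. Initially $A=[N]$, $Z=\{0\}$ and $B=G$.

In a round, we do the following for $i=1,\dots,h$.
\begin{enumerate}
\item Split each current set into $t$ sets by Lemma \ref{split}.
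\item Apply Lemma \ref{double} to all $t^i$ sets together, obtaining $\eta_i$, and replace each set by its subset $A'$.
\item Replace $Z$ by $Z+\{0,\eta_i\}$.
\end{enumerate}
Then split each of the $t^h$ sets into $2^h$ parts by Lemma \ref{split}. Each part starts its own next round. After round $n_0$, choose one point from each part.

We check the hypotheses of the lemmas. Along any branch there are at most $c_2\ell$ doublings, so $m\le L^{c_2}$. Also $R\le t^h=L^{o(1)}$. After $j$ doublings, $u\ll(j+1)2^j\ell$. We may therefore take $X=L^{2c_2}$. All ranks are then at most $L^{O(c_2)}$, and all sets have size at least $N\exp(-L^{O(c_2)})$. This suffices when $c_2$ is small.

Now attach random polynomials, working backwards and using independent phases throughout. A chosen point $\xi$ receives $\sigma e_\xi$. A round receives
\[f=\prod_{i=1}^h(1+\sigma_ie_{\eta_i})\sum_{b\in[t]^h}f_b,\]
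where $f_b$ is the sum of the polynomials of the $2^h$ parts of the $b$-th set. The spectrum of $f$ lies in the starting set $A$, and its coefficients have modulus one. For each starting offset $z$, the spectra of the $e_zf_b$ form a $(t,h)$-pattern with $\eta_1,\dots,\eta_h$.

We verify the moment condition of Lemma \ref{pattern}. Write $K(Y)=\E|Y|^4/(\E|Y|^2)^2$. A sum of $n$ independent copies of a rotation invariant $Y$ has $K\le2+K(Y)/n$. If $K(f_b(x))\le4$, then $K(f(x))\le3(3/2)^h$. A sum of $2^h$ copies of $f(x)$ therefore has $K\le2+3(3/4)^h\le4$. So the condition holds in every round, by induction.

Let $v_j$ be the minimum of $\E\,\V(e_zf)(x)^2/\|f\|_2^2$ over the polynomials $f$ of round $j$ and their starting offsets $z$. This does not depend on $x$, since the phases absorb the characters. Put $v_{n_0+1}=1$.

Condition on the phases $\sigma_1,\dots,\sigma_h$ of a round. Lemma \ref{pattern} bounds the ratio below by $\kappa\Pi$, where $\kappa\asymp\ln\ell$. The ratio is also at least $v_{j+1}$, because the translates of the parts are pairwise separated and their squared variations can be added. Hence
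\[v_j\ge v_{j+1}+\E(\kappa\Pi-v_{j+1})_+.\]
If $v_{j+1}\le\kappa\ell^2$, then since $\ell^3\le1.2^h/4$, the last term is at least
\[\kappa\int_{\ell^2}^{\ell^3}\frac{d\lambda}{4\lambda}=\frac{\kappa\ln\ell}4.\]
Therefore $v_1\ge\min(\kappa\ell^2,\,n_0\kappa\ln\ell/4)\gg\ell\ln\ell$. Integrating in $x$ and fixing a suitable choice of phases proves the theorem. \qed

\section{Random Permutations}

We finish with Theorem \ref{general}. The proof compares permutations with signs, a principle used for maximal sums by Chobanyan \cite{Chob}.

For a complex measure $\mu$ on $[0,1]$, let $\|\mu\|$ be the supremum of $(\sum_I|\mu(I)|^2)^{1/2}$ over finite families of disjoint intervals. This is a norm. Fix complex numbers $x_1,\dots,x_N$, let $t_1,\dots,t_N$ be independent and uniform in $[0,1]$, and put $\mu=\sum x_n\delta_{t_n}$. Then $\|\mu\|$ is the square variation of the $x_n$ in a uniformly random order.

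The mean of $\mu$ is $\sum x_n$ times Lebesgue measure, which has norm $|\sum x_n|$. Introduce an independent copy of $\mu$ and independent random signs $\epsilon_n$. Symmetrization gives
\[\E\|\mu-\E\mu\|^2\le4\,\E\Big\|\sum\epsilon_nx_n\delta_{t_n}\Big\|^2\ll\ln\ln N\sum|x_n|^2.\]
The last step is Theorem \ref{known}(c), applied conditionally on the $t_n$. Thus
\[\E\|\mu\|^2\ll\Big|\sum x_n\Big|^2+\ln\ln N\sum|x_n|^2.\]
Take $x_n=a_n\phi_n(x)$ and integrate in $x$. Orthonormality completes the proof. \qed

\end{document}
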